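\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\X}{\overline{X}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\dt}{\Delta t}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{hypothesis}[theo]{Hypothesis}
\newtheorem{corollary}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the strong order one convergence of the symmetrized Milstein scheme for CEV-like SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bossy and Olivero proved that the symmetrized Milstein scheme for
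\[
dX_t=b(X_t)\,dt+\sigma|X_t|^\alpha dW_t,\qquad X_0>0,\quad \alpha\in[\tfrac12,1),
\]
converges in $L^p$ with order one when $b$ is smooth and $b(0)/\sigma^2$ is large enough. We give a short proof, which iterates a single one-step inequality for the error multiplied by $1+1/X_t$. It uses no local time, no exponential moment and no a priori estimate on the scheme. It also needs weaker hypotheses: any $b(0)>0$ is allowed for $\alpha>\frac12$, the condition for $\alpha=\frac12$ becomes $b(0)>2(p\vee2)\sigma^2$, and the step size is unrestricted. The same proof covers the projected Milstein scheme.
\end{abstract}

\section{Introduction and main result}

For a one dimensional stochastic differential equation (SDE) whose coefficients are smooth with bounded derivatives, the Milstein scheme \cite{Mil} has strong order one. This classical result leaves out the Cox--Ingersoll--Ross (CIR) and constant elasticity of variance (CEV) models, and more generally the equation
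\begin{equation}\label{eq:sde}
X_t=x_0+\int_0^t b(X_s)\,ds+\int_0^t\sigma|X_s|^\alpha dW_s,
\end{equation}
with $x_0>0$, $\sigma>0$ and $\frac12\le\alpha<1$, whose diffusion coefficient is not Lipschitz at zero.

Bossy and Olivero \cite[Theorem 1.6]{BO} showed that order one still holds for \eqref{eq:sde} if the Milstein scheme is reflected at zero. Their proof builds on the work of Berkaoui, Bossy and Diop \cite{BBD} on the Euler scheme, and rests on a detailed study of the scheme near the origin. They estimate the probability of a reflection, the local time at zero and the negative moments of a stopped version of the scheme. They then bound an exponentially weighted error, and remove the weight by a second Gronwall argument that needs exponential moments of $\int_0^TX_s^{2\alpha-2}ds$. Our purpose is to prove their theorem without any of these steps.

Order one is also known for other discretizations of \eqref{eq:sde}, obtained through the Lamperti transformation: see Alfonsi \cite{Alf}, Neuenkirch and Szpruch \cite{NS}, and Chassagneux, Jacquier and Mihaylov \cite{CJM}. For SDEs in polyhedral domains, Hu, Hu and Xiao \cite{HHX} recently obtained order one for a Milstein scheme projected on a step-dependent interior set. They need no negative moments of their scheme, but they use localization and exponential integrability.

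Two ideas of our proof come from earlier work. The first is to weight the error by a negative power of the exact process. It is due to Cozma and Reisinger \cite{CR}, who proved order $\frac12$ for the full truncation Euler scheme of the CIR process. They apply It\^o's formula to the weighted error, and need a bound on the probability that the scheme becomes negative. The second is to combine a one-step stability estimate with a local error computed along the exact solution, as done by Beyn, Isaak and Kruse \cite{BIK} and, in $L^1$ for the CIR process, by Hefter and Herzwurm \cite{HH}. What we add is a cancellation that joins the two. In a step of length $t$ from a point $x$, the error may grow by a singular factor $1+ct/x$, but the weight shrinks by that same factor.

\medskip
The following assumption is in force throughout.

\begin{hypothesis}\label{H0}
We have $\alpha\in[\frac12,1)$, the drift $b$ is $K$-Lipschitz, and $b(0)>0$.
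\end{hypothesis}

For every initial value $x>0$, Equation \eqref{eq:sde} then has a pathwise unique strong solution $X^x$, which is nonnegative (Yamada--Watanabe and comparison theorems, \cite[Chapter 5]{KS}). We write $X=X^{x_0}$, $(\F_t)$ for the Brownian filtration, and $\|\cdot\|_r$ for the norm of $L^r(\Omega)$.

\subsection{The symmetrized Milstein scheme}

A Milstein step of length $t$ from $y\ge0$, with Brownian increment $w$, is
\[
\Phi(y,t,w)=y+b(y)t+\sigma y^\alpha w+\frac{\alpha\sigma^2}{2}y^{2\alpha-1}(w^2-t),
\]
with the convention $0^0=1$. Let $T>0$, $N\ge1$, $\dt=T/N$ and $t_k=k\dt$. The continuous time symmetrized Milstein scheme of \cite{BO} is given by $\X_0=x_0$ and
\begin{equation}\label{eq:scheme}
\X_{t_k+t}=\big|\Phi(\X_{t_k},\,t,\,W_{t_k+t}-W_{t_k})\big|,\qquad 0\le t\le\dt,\quad 0\le k<N.
\end{equation}
We abbreviate $\Phi_t(y)=\Phi(y,t,W_t)$, so that
\begin{equation}\label{eq:Phi}
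\Phi_t(y)=y+b(y)t+\int_0^tg_s(y)\,dW_s,\qquad g_s(y):=\sigma y^\alpha+\alpha\sigma^2y^{2\alpha-1}W_s.
\end{equation}

\subsubsection*{Three standard inequalities}

Since the coefficients of \eqref{eq:sde} grow at most linearly, for each $r\ge2$ there is a constant $C_r$ such that
\begin{equation}\label{eq:mom}
\|X^x_t-x\|_r\le C_r(1+x)\sqrt t,\qquad x>0,\quad 0\le t\le T
\end{equation}
(see \cite[Problem 5.3.15]{KS}). Next, if $q\ge2$, $a\in\R$, and $v$ is progressively measurable and bounded in $L^q(\Omega)$, then
\begin{equation}\label{eq:Z}
\Big\|a+\int_0^tv_s\,dW_s\Big\|_q^2\le a^2+(q-1)\int_0^t\|v_s\|_q^2\,ds.
\end{equation}
This goes back to Zakai \cite{Zak}, and its short proof is recalled in the Appendix. Finally,
\begin{equation}\label{eq:pow}
|y^\gamma-x^\gamma|\le x^{\gamma-1}|y-x|,\qquad x>0,\quad y\ge0,\quad 0\le\gamma\le1,
\end{equation}
because $(y/x)^\gamma$ lies between $1$ and $y/x$. Only $x$ carries a negative power in \eqref{eq:pow}, and $x$ will always be a value of the exact process.

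\subsection{Strong rate of convergence}

Let $p\ge1$. The convergence in $L^p(\Omega)$ requires one more assumption.

\begin{hypothesis}\label{H1}
(i) If $\alpha=\frac12$, then $b(0)>2(p\vee2)\sigma^2$.

(ii) The drift $b$ belongs to $\mathcal C^2(\R)$, with $b''$ of polynomial growth.
\end{hypothesis}

\begin{theo}\label{thm:main}
Under Hypotheses \ref{H0} and \ref{H1}, there is a constant $C$ such that, for every step size $\dt=T/N$,
\[
\sup_{0\le t\le T}\big(\E|X_t-\X_t|^p\big)^{1/p}\le C\dt.
\]
The constant depends only on $p,T,x_0,\alpha,\sigma,b(0),K$ and the growth bound of $b''$.
\end{theo}

\paragraph{About Hypothesis \ref{H1}.}
Condition $(ii)$ is that of \cite{BO}. In place of $(i)$, that paper assumes $b(0)>(3(p\vee2)+\frac32)\sigma^2$ for $\alpha=\frac12$, and $b(0)>2\alpha(1-\alpha)^2\sigma^2$ for $\alpha>\frac12$. It also imposes an upper bound on $\dt$. Hence Theorem \ref{thm:main} contains \cite[Theorem 1.6]{BO}. The growth bound of $b''$ is not named in that statement, but it enters the constant there too, when It\^o's formula is applied to $b$.

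\medskip
Section \ref{sec:prelim} states three lemmas about a single step. Section \ref{sec:proof} deduces the theorem and its analogue for the projected scheme, and Section \ref{sec:concl} comments on the range of parameters. The lemmas are proved in Section \ref{sec:lemmas}.

\section{Some preliminary results for one step}\label{sec:prelim}

Hypothesis \ref{H1} is the same for all $p\in[1,2]$, so we may assume $p\ge2$. We set $q=2p$. Choose $m\ge2$ such that $|b''(x)|\le C(1+x^{m-2})$ for $x>0$, and put
\[
V(x)=1+\frac1x,\qquad G(x)=\frac1x+x^m.
\]
Note that $x^r\le G(x)$ whenever $-1\le r\le m$. From now on, $C$ denotes constants that depend only on the quantities listed in Theorem \ref{thm:main}. In particular they do not depend on $x$, $y$, $t$ or $\dt$.

Hypothesis \ref{H1}-$(i)$ is used only to find constants $c>0$, $\kappa\ge0$ and $\theta>1\vee2\alpha^2$ such that, for all $x>0$,
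\begin{equation}\label{eq:c}
\frac{q+1}{2}\,\sigma^2x^{2\alpha-2}\le\kappa+\frac{b(0)-c}{x}
\qquad\text{and}\qquad
\theta\,\frac{q-1}{2}\,\sigma^2x^{2\alpha-2}\le\kappa+\frac cx.
\end{equation}
For $\alpha>\frac12$, take $c=b(0)/2$, $\theta=2$ and $\kappa$ large, which works because $0<2-2\alpha<1$. For $\alpha=\frac12$, both relations are equalities if
\[
\kappa=0,\qquad c=b(0)-\frac{q+1}{2}\sigma^2,\qquad \theta=\frac{2c}{(q-1)\sigma^2},
\]
and $\theta>1$ is exactly the condition $b(0)>q\sigma^2$.

The first lemma bounds the negative moments of the exact process. The term $ct$ records that the drift pushes the process away from zero.

\begin{lem}[Negative moments]\label{lem:neg}
For $x>0$, the process $X^x$ is almost surely strictly positive on $[0,T]$, and
\[
\|1/X_t^x\|_q\le\frac{e^{(K+\kappa)t}}{x+ct},\qquad 0\le t\le T.
\]
\end{lem}

In particular $(1+ct/x)\|V(X^x_t)\|_q\le1+(ct+e^{(K+\kappa)t})/x$. Using also \eqref{eq:mom}, we obtain
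\begin{equation}\label{eq:VG}
\|V(X_t^x)\|_q\le\frac{e^{Ct}\,V(x)}{1+ct/x},\qquad\qquad \|G(X_t^x)\|_q\le CG(x).
\end{equation}

The second lemma is the usual It\^o--Taylor expansion, for a step that starts on the exact solution.

\begin{lem}[Local error]\label{lem:loc}
For $x>0$ and $0\le t\le T$, there are continuous adapted processes $(R_s,\rho_s)_{s\le t}$ such that
\[
X_t^x=\Phi_t(x)+\int_0^tR_s\,ds+\int_0^t\rho_s\,dW_s,\qquad \|R_s\|_q+\|\rho_s\|_q\le Ct\,G(x).
\]
\end{lem}

The third lemma lets the step start anywhere. The factor that it loses is the one gained in \eqref{eq:VG}.

\begin{lem}[Propagation of the error]\label{lem:step}
For $x>0$, $y\ge0$ and $0\le t\le T$,
\[
\|\Phi_t(y)-X_t^x\|_q^2\le e^{Ct}\Big(1+\frac{ct}{x}\Big)^2(y-x)^2+Ct^3G(x)^2.
\]
\end{lem}

\section{Proof of the main Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The weighted error}

Let $\e_t:=V(X_t)\,|\X_t-X_t|$ be the sum of the absolute and relative errors. Since $V\ge1$, Theorem \ref{thm:main} follows at once from the next statement.

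\begin{proposition}[Weighted error]\label{prop:w}
Under the hypotheses of Theorem \ref{thm:main}, $\ \sup_{0\le t\le T}\|\e_t\|_p\le C\dt$.
\end{proposition}

\begin{proof}
Apply the Cauchy--Schwarz inequality, then \eqref{eq:VG} and Lemma \ref{lem:step}. The factors $1+ct/x$ cancel, and
\begin{equation}\label{eq:key}
\begin{aligned}
\big\|V(X_t^x)\big(\Phi_t(y)-X_t^x\big)\big\|_p^2
&\le\|V(X_t^x)\|_q^2\;\|\Phi_t(y)-X_t^x\|_q^2\\
&\le e^{Ct}\,V(x)^2(y-x)^2+Ct^3\,V(x)^2G(x)^2.
\end{aligned}
\end{equation}
This remains true with $|\Phi_t(y)|$ in place of $\Phi_t(y)$, because
\begin{equation}\label{eq:refl}
\big||z|-u\big|\le|z-u|,\qquad z\in\R,\quad u\ge0.
\end{equation}

Let $0\le k<N$ and $0\le t\le\dt$. By pathwise uniqueness and the independence of Brownian increments, the law of $(X_{t_k+t},\X_{t_k+t})$ given $\F_{t_k}$ is that of $(X_t^x,|\Phi_t(y)|)$ with $(x,y)=(X_{t_k},\X_{t_k})$. Therefore
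\[
\E\big[\e_{t_k+t}^p\,\big|\,\F_{t_k}\big]^{2/p}\le e^{Ct}\e_{t_k}^2+Ct^3\,V(X_{t_k})^2G(X_{t_k})^2.
\]
By \eqref{eq:VG} at $x=x_0$, we have $\|V(X_{t_k})G(X_{t_k})\|_p\le\|V(X_{t_k})\|_q\|G(X_{t_k})\|_q\le C$. The triangle inequality in $L^{p/2}(\Omega)$ thus gives
\[
\|\e_{t_k+t}\|_p^2\le e^{C\dt}\,\|\e_{t_k}\|_p^2+C\dt^3.
\]
Starting from $\e_0=0$ and iterating at most $N$ times, we get $\sup_{t\le T}\|\e_t\|_p^2\le Ce^{CT}N\dt^3=CTe^{CT}\dt^2$.
\end{proof}

\subsection{Strong convergence of the projected Milstein scheme}

Let $\hX$ be defined by \eqref{eq:scheme} with the positive part in place of the absolute value.

\begin{corollary}
Theorem \ref{thm:main} and Proposition \ref{prop:w} also hold for $\hX$.
\end{corollary}

\begin{proof}
We used only that $z\mapsto|z|$ is nonnegative and satisfies \eqref{eq:refl}. The map $z\mapsto z^+$ has both properties.
\end{proof}

\section{Conclusion}\label{sec:concl}

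The order one convergence comes down to the one-step inequality \eqref{eq:key}. Since this inequality holds for every $y\ge0$, the behaviour of the scheme near zero never has to be examined.

For $\alpha>\frac12$, the order is one whatever the value of $b(0)/\sigma^2>0$. The smaller slopes measured in \cite[Section 4]{BO} for $\alpha>\frac12$ and large $\sigma$ therefore do not reflect the asymptotic rate. They are compatible with our bound, whose constant is very large for such parameters. For $\alpha=\frac12$ and $p\le2$, the threshold on $b(0)/\sigma^2$ drops from $15/2$ to $4$. We do not claim that this is optimal. For the CIR process, the drift implicit scheme of \cite{Alf} needs only $b(0)>(1\vee\frac34p)\sigma^2$.

\section{Proofs for preliminary lemmas}\label{sec:lemmas}

In this section $x>0$ and $t\in(0,T]$ are fixed, the case $t=0$ being trivial, and $X$ stands for $X^x$.

\subsection{On the negative moments of the exact process}

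\begin{proof}[Proof of Lemma \ref{lem:neg}]
For $\eps>0$ and $a\in\{0,c\}$, set $Y_s=X_s+a(t-s)+\eps$ on $[0,t]$. Then $0\le X_s\le Y_s$ and $b(X_s)\ge b(0)-KY_s$. By It\^o's formula, the drift of $Y_s^{-q}$ is $qY_s^{-q}$ times
\[
\frac{a-b(X_s)}{Y_s}+\frac{q+1}{2}\,\frac{\sigma^2X_s^{2\alpha}}{Y_s^2}
\;\le\; K-\frac{b(0)-c}{Y_s}+\frac{q+1}{2}\,\sigma^2Y_s^{2\alpha-2}\;\le\; K+\kappa,
\]
where the last step is the first inequality in \eqref{eq:c}. So $e^{-q(K+\kappa)s}Y_s^{-q}$ is a positive and bounded local supermartingale, hence a supermartingale.

With $a=0$, the maximal inequality shows that $X$ hits zero on $[0,t]$ with probability at most $e^{q(K+\kappa)t}(\eps/x)^q$. With $a=c$, comparing times $0$ and $t$ gives $\E[(X_t+\eps)^{-q}]\le e^{q(K+\kappa)t}(x+ct)^{-q}$. Both claims follow as $\eps\downarrow0$.
\end{proof}

\subsection{On the local error}

\begin{proof}[Proof of Lemma \ref{lem:loc}]
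Let $f(z)=\sigma z^\alpha$, let $L\varphi=b\varphi'+\frac12f^2\varphi''$ be the generator, and let $D_s=f(X_s)-g_s(x)$. By \eqref{eq:Phi},
\[
X_t-\Phi_t(x)=\int_0^t\big(b(X_s)-b(x)\big)ds+\int_0^tD_s\,dW_s.
\]
It\^o's formula for $(t-s)(b(X_s)-b(x))$, which vanishes at $s=0$ and $s=t$, turns this into the required identity with
\[
R_s=(t-s)\,Lb(X_s),\qquad \rho_s=(t-s)\,(fb')(X_s)+D_s.
\]
On $(0,\infty)$, the functions $Lb$, $fb'$ and
\[
Lf(z)=\alpha\sigma z^{\alpha-1}b(z)-\tfrac12\alpha(1-\alpha)\sigma^3z^{3\alpha-2}
\]
are bounded in absolute value by $CG$. In view of \eqref{eq:VG}, it remains to show that $\|D_s\|_q\le Cs\,G(x)$.

Since $X$ stays positive, It\^o's formula applies to $f$ and gives
\[
D_s=\int_0^sLf(X_u)\,du+\alpha\sigma^2\int_0^s\big(X_u^{2\alpha-1}-x^{2\alpha-1}\big)dW_u.
\]
The first integral has $L^q$-norm at most $Cs\,G(x)$ by \eqref{eq:VG}. So has the second by \eqref{eq:Z}, because \eqref{eq:pow} and \eqref{eq:mom} give
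\[
\|X_u^{2\alpha-1}-x^{2\alpha-1}\|_q\le Cx^{2\alpha-2}(1+x)\sqrt u\le C\sqrt u\,G(x).\qedhere
\]
\end{proof}

\subsection{On the propagation of the error}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Put $\delta=y-x$ and $\lambda=(q-1)\sigma^2x^{2\alpha-2}$. By \eqref{eq:Phi} and Lemma \ref{lem:loc}, we have $\Phi_t(y)-X_t=M+tA$, where
\[
M=\delta+\int_0^t\big(g_s(y)-g_s(x)-\rho_s\big)dW_s,\qquad A=b(y)-b(x)-\frac1t\int_0^tR_s\,ds.
\]
Since $g_s(y)-g_s(x)=\sigma(y^\alpha-x^\alpha)+\alpha\sigma^2(y^{2\alpha-1}-x^{2\alpha-1})W_s$, inequalities \eqref{eq:Z} and \eqref{eq:pow} yield
\[
(q-1)\,\|g_s(y)-g_s(x)\|_q^2\le(\lambda+\alpha^2\lambda^2s)\,\delta^2.
\]
Now apply \eqref{eq:Z} to $M$, and separate $\rho_s$ by means of $(u+v)^2\le\theta u^2+\frac{\theta}{\theta-1}v^2$. This gives
\[
\|M\|_q^2\le\big(1+\theta\lambda t+\tfrac12\theta\alpha^2\lambda^2t^2\big)\delta^2+Ct^3G(x)^2.
\]
Using $2\alpha^2\le\theta$ and then the second inequality in \eqref{eq:c}, we bound the coefficient of $\delta^2$ by
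\[
\Big(1+\frac{\theta\lambda t}{2}\Big)^2\le\Big(1+\kappa t+\frac{ct}{x}\Big)^2\le e^{2\kappa t}\Big(1+\frac{ct}{x}\Big)^2.
\]
Finally $\|A\|_q\le K|\delta|+Ct\,G(x)$, so that
\[
\|M+tA\|_q^2\le(1+t)\big(\|M\|_q^2+t\|A\|_q^2\big)
\le(1+t)\big(e^{2\kappa t}+2K^2t\big)\Big(1+\frac{ct}{x}\Big)^2\delta^2+Ct^3G(x)^2.
\]
As $(1+t)(e^{2\kappa t}+2K^2t)\le e^{(1+2\kappa+2K^2)t}$, the lemma is proved.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of \eqref{eq:Z}]
Let $M_s=a+\int_0^sv_u\,dW_u$ and $\varphi(s)=\eps+\E|M_s|^q$, with $\eps>0$. By the Burkholder--Davis--Gundy and H\"older inequalities, $\sup_{s\le t}|M_s|\in L^q(\Omega)$ and the local martingale in It\^o's formula for $|M_s|^q$ is a martingale. Hence $\varphi$ is absolutely continuous and, for almost every $s$,
\[
\varphi'(s)=\frac{q(q-1)}{2}\,\E\big[|M_s|^{q-2}v_s^2\big]\le\frac{q(q-1)}{2}\,\varphi(s)^{1-2/q}\,\|v_s\|_q^2.
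\]
This says that $(\varphi^{2/q})'(s)\le(q-1)\|v_s\|_q^2$. Integrate over $[0,t]$ and let $\eps\downarrow0$.
\end{proof}

\end{document}
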